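\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\class}{\mathfrak{C}}
\newcommand{\lift}{\mathcal{L}}
\newcommand{\strat}{\mathcal{D}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\OBDD}{\textup{OBDD}}
\newcommand{\SDD}{\textup{SDD}}
\newcommand{\dSDNNF}{\textup{d-SDNNF}}

\title{Separating Structured Circuit Proofs from OBDD Proofs,\\ With and Without Weakening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkholz and Micun recently introduced proof systems whose lines are sentential decision diagrams (SDDs) or deterministic structured DNNF circuits (d-SDNNFs). They proved a quasipolynomial separation from OBDD proofs without weakening. They left open whether the gap is exponential, and whether any gap remains when the OBDD system uses weakening.

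We answer both questions. There are $n$-variable 3-CNFs that have polynomial SDD refutations using only joins, while OBDD refutations with join and reordering need size $2^{\Omega(n)}$, which is optimal. There are also CNFs of bounded width that have such SDD refutations, while OBDD refutations with join and weakening need size $n^{\Omega(\log n)}$. The second gap cannot be made exponential on CNFs of bounded width: on these, resolution quasipolynomially simulates d-SDNNF refutations with join and reordering. Our tools include a sat-to-unsat lifting theorem that applies to every satisfiable CNF.
\end{abstract}

\section{Introduction}

In the proof systems of Atserias, Kolaitis, and Vardi \cite{AKV}, every line is an ordered binary decision diagram (OBDD). New lines are obtained by joining two lines ($\land$), by weakening a line ($w$), or, in later variants \cite{IKRS,BIKS}, by reordering its variables ($r$). Berkholz and Micun \cite{BM} replaced OBDDs by two more succinct formats from knowledge compilation, SDDs \cite{Darwiche} and d-SDNNFs \cite{PD}, and asked how much shorter refutations can become.

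Their main separation gives CNFs with polynomial $\SDD(\land)$-refutations that require $\OBDD(\land,r)$-refutations of size $n^{\Omega(\log n)}$. It rests on Razgon's lower bound for CNFs of small treewidth \cite{Razgon}, and on a theorem that lifts lower bounds from satisfiable to unsatisfiable CNFs. They note two limits of this method. First, it applies only to narrow CNFs in which every variable occurs at most $\log n$ times. No such CNF was known to separate SDDs from OBDDs exponentially, although other functions do \cite{Bova}. Second, the lifted formulas are easy for resolution. It therefore remained open whether $\OBDD(\land,w)$ polynomially simulates $\SDD(\land,w)$, or even $\SDD(\land)$.

We overcome both limits. Table~\ref{tab} summarises the results. They show that the weakest structured system, $\SDD(\land)$, is simulated by neither $\OBDD(\land,r)$ nor $\OBDD(\land,w)$. On CNFs of bounded width, the first gap is exponential and the second is quasipolynomial.

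\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
System & Lower bound in \cite{BM} & New lower bound & Upper bound\\
\midrule
$\OBDD(\land,r)$ & $n^{\Omega(\log n)}$ & $2^{\Omega(n)}$ (Theorem~\ref{th:exp}) & $2^{O(n)}$ (trivial)\\
$\OBDD(\land,w)$ & none & $n^{\Omega(\log n)}$ (Theorem~\ref{th:weak}) & $2^{(\log n)^{O(1)}}$ (Theorem~\ref{th:sim})\\
\bottomrule
\end{tabular}
\caption{Worst-case refutation size of $n$-variable CNFs of bounded width that have $\SDD(\land)$-refutations of polynomial size.}
\label{tab}
\end{table}

\paragraph{Technical contributions}
Our first contribution is a lifting theorem with no restriction on clause width or variable occurrences (Theorem~\ref{th:lift}). It turns any satisfiable CNF $\phi$ into an unsatisfiable one whose refutation size without weakening is polynomially related to the cost of compiling $\phi$. As in \cite{IKRS,BM}, we add a chain of implications and analyse the last join of a refutation (see also \cite{dCM}). The new idea is to use three copies of $\phi$ in place of the control variables of \cite{BM}. We then prove the following.

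\begin{itemize}
\item $\OBDD(\land,r)$ does not subexponentially simulate $\SDD(\land)$ (Section~\ref{sec:exp}). We lift a 3-CNF in which either of two groups of variables can act as a pointer into the other. A variant has a bounded number of occurrences per variable.
\item $\OBDD(\land,w)$ does not p-simulate $\SDD(\land)$ (Section~\ref{sec:weak}). As in \cite{BIKS}, we lift a formula on logarithmically many variables by the theorem of Garg, G\"o\"os, Kamath, and Sokolov \cite{GGKS}. As in \cite{Krajicek,Segerlind}, additional variables select a copy of it that is hard for the given order. We restrict the possible selections so that one vtree handles all of them, while Razgon's tree argument \cite{Razgon} shows that no linear order does.
\item On CNFs of bounded width, resolution quasipolynomially simulates $\dSDNNF(\land,r)$ (Section~\ref{sec:sim}). We show that polylogarithmic local consistency decides whether a few narrow CNFs with small circuits over one vtree have a common model. The proof uses a weighted elimination argument in the spirit of Yannakakis's protocol \cite{Yannakakis}.
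\end{itemize}

\paragraph{Related representation formats}
The separation in \cite{BM} exploits the difference between treewidth and pathwidth. This difference is already captured by tree decision diagrams \cite{TDD}, which OBDDs simulate quasipolynomially by a recent result of Berkholz, Micun, and Razgon \cite{BMR}. An exponential separation thus needs another feature of SDDs. We use the one behind Bova's construction \cite{Bova} and the simulations of Bollig and Buttkus \cite{BB}: an SDD can combine the cells of any small partition of the assignments, provided that each cell has a small SDD.

\section{Preliminaries}

\paragraph{Boolean functions}
We identify a CNF with its set of clauses and with the function it computes. Its size $|\phi|$ is its number of literal occurrences. A \emph{$k$-CNF} has at most $k$ literals per clause. In a \emph{$(k,\ell)$-CNF}, every variable in addition occurs in at most $\ell$ clauses. A \emph{term} is a conjunction of literals. We write $|\sigma|$ for the number of variables set by a partial assignment $\sigma$, and $f|_\sigma$ for the restriction of $f$. We call $\sigma$ \emph{consistent} with $f$ if it extends to a model of $f$. The \emph{$Y$-subfunctions} of $f$ are the functions $f|_\sigma$ with $\sigma\in\{0,1\}^Y$.

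\paragraph{Graphs}
An \emph{$(n,d,c)$-expander} is a $d$-regular graph on $n$ vertices in which every set $U$ of at most $n/2$ vertices has at least $c|U|$ neighbours outside $U$. We fix constants $d\ge3$ and $c>0$ for which such graphs exist for infinitely many $n$ \cite{HLW}.

\subsection{Knowledge Compilation}

An OBDD is a branching program that reads variables in increasing order with respect to a fixed linear order \cite{Wegener}. If $Y$ is a prefix of the order, then the OBDD has at least as many nodes as its function has $Y$-subfunctions.

A \emph{vtree} is a rooted binary tree whose leaves are in bijection with the variables. We write $\var(t)$ for the variables below a node $t$, and $t_l,t_r$ for its children. An \emph{SDD} at $t$ is a constant, a literal over $\var(t)$, an SDD at a descendant of $t$, or a set $\{(F_1,G_1),\dots,(F_s,G_s)\}$ computing $\bigvee_i (F_i\land G_i)$. In the last case the $G_i$ are SDDs at $t_r$, and the $F_i$ are satisfiable SDDs at $t_l$ whose models partition $\{0,1\}^{\var(t_l)}$. The size of an SDD is the total number of pairs in its distinct sub-SDDs.

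A \emph{d-SDNNF} is a circuit of binary $\land$- and $\lor$-gates over literals and constants. The two inputs of an $\lor$-gate have no common model. For every $\land$-gate there is a vtree node $t$ such that one input mentions only variables of $\var(t_l)$ and the other only variables of $\var(t_r)$.

By a \emph{structure} we mean an order or a vtree. It may contain variables that the represented function does not use. OBDDs translate to SDDs, and SDDs to d-SDNNFs, with polynomial overhead. We use the following standard facts for all three formats \cite{Wegener,Darwiche,PD}. Clauses and terms have linear-size representations over every structure. Restriction, and conjunction of two representations over the same structure, increase the size only polynomially. For OBDDs and SDDs the same holds for negation and disjunction.

The next three lemmas adapt known constructions from \cite{Bova,BB}, \cite{BSz}, and \cite{BCMS}, respectively. The appendix contains their proofs.

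\begin{lemma}\label{lem:dt}
Let $T$ be a vtree on $n$ variables whose root has a leaf as its right child. A function that has a decision tree with $\ell$ leaves has an SDD over $T$ of size $O(\ell^2 n)$.
\end{lemma}

\begin{lemma}\label{lem:sub}
Let $T$ be a vtree on $n$ variables in which every right child is a leaf or has a leaf as its right child. If $f$ has at most $K$ distinct $\var(t)$-subfunctions for every node $t$, then $f$ has an SDD over $T$ of size $O(K^3n)$.
\end{lemma}

\begin{lemma}\label{lem:run}
Let $D$ be a d-SDNNF over a vtree $T$ on $n$ variables. There is a set of $O(|D|+n)$ \emph{states} such that every model of $D$ can be given a nonempty set of \emph{runs}, which map the nodes of $T$ to states, with the following exchange property. Suppose that models $a,a'$ have runs $R,R'$ with $R(t)=R'(t)$. Then the assignment that follows $a$ on $\var(t)$ and $a'$ elsewhere is a model. It has a run that follows $R$ on the subtree at $t$ and $R'$ elsewhere.
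\end{lemma}

\subsection{Proof Systems}

Let $\class\in\{\OBDD,\SDD,\dSDNNF\}$. Following \cite{BM}, a line of a derivation from a CNF $\phi$ is a $\class$-representation together with its structure. It represents a clause of $\phi$ or is obtained by one of three rules.

\begin{center}
\begin{tabular}{rl}
\textbf{join ($\land$)} & It is the conjunction of two earlier lines, and all three share a structure.\\
\textbf{reordering ($r$)} & It is equivalent to an earlier line.\\
\textbf{weakening ($w$)} & It is implied by an earlier line with the same structure.
\end{tabular}
\end{center}

The permitted rules are listed in parentheses, as in $\class(\land,r)$. A \emph{refutation} ends in $\bot$, and a \emph{compilation} of $\phi$ ends in a line equivalent to $\phi$. The size of a derivation is the sum of the sizes of its lines. Without weakening, every line is equivalent to the set of clauses from which it was derived. Without reordering, we may assume that all lines have the same structure. The system $\OBDD(\land,w)$ p-simulates resolution \cite{AKV}.

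\section{Lifting from satisfiable CNFs}\label{sec:lift}

We make a CNF unsatisfiable by adding an implication chain with one link per clause. A model of a subformula must break the chain somewhere, and this constrains the variables of one clause. The two premises of the last join therefore affect at most two clauses. If we start from three copies of the CNF, then one copy remains untouched. To save variables, we allow the chain to use only some of the clauses.

\begin{definition}
Let $\phi$ be a satisfiable CNF and let $\emptyset\ne\chi\subseteq\phi$. Let $\phi^1,\phi^2,\phi^3$ be copies of $\phi$ on disjoint variables, and let $C_1,\dots,C_M$ list the clauses of the corresponding copies of $\chi$. With fresh variables $z_1,\dots,z_{M-1}$ and constants $z_0=1$ and $z_M=0$, we set
\[
\lift(\phi,\chi):=\phi^1\land\phi^2\land\phi^3\land\bigwedge_{i\in[M]}\ \bigwedge_{\lambda\in C_i}(\neg\lambda\lor\neg z_{i-1}\lor z_i).
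\]
The added clauses with index $i$ form \emph{link $i$}.
\end{definition}

Link $i$ and $C_i$ together imply $z_{i-1}\to z_i$, so $\lift(\phi,\chi)$ is unsatisfiable. The \emph{step at $i$} is the assignment with $z_j=1$ exactly for $j<i$. It satisfies every link except possibly link $i$.

\begin{theorem}\label{th:lift}
Let $\class\in\{\OBDD,\SDD,\dSDNNF\}$, and let $P$ be $\class(\land)$ or $\class(\land,r)$.
\begin{enumerate}
\item If $\lift(\phi,\chi)$ has a $P$-refutation of size $s$, then some $\psi\subseteq\phi$ with $\psi\models\chi$ has a $P$-compilation of size $(s+|\phi|)^{O(1)}$.
\item If $\phi$ has a $P$-compilation of size $s$, then $\lift(\phi,\chi)$ has a $P$-refutation of size $(s+|\phi|)^{O(1)}$.
\end{enumerate}
In particular, refuting $\lift(\phi,\phi)$ and compiling $\phi$ have polynomially related costs.
\end{theorem}

\begin{proof}
For the first claim, consider the first unsatisfiable line. It is the join of two satisfiable lines $D_1,D_2$ with a common structure. Let $\psi_1,\psi_2\subseteq\lift(\phi,\chi)$ be the clause sets from which they were derived.

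For $e\in\{1,2\}$, take a model $a_e$ of $\psi_e$. There is an index $i_e$ with $a_e(z_{i_e-1})=1$ and $a_e(z_{i_e})=0$. Replace the values of the $z_j$ by the step at $i_e$. This does not affect link $i_e$, so $a_e$ remains a model of $\psi_e$.

Choose a copy $\phi^c$ that contains neither $C_{i_1}$ nor $C_{i_2}$. Let $\sigma_e$ be $a_e$ with the variables of $\phi^c$ left unassigned. Then $\sigma_e$ satisfies every clause of $\psi_e\setminus\phi^c$. Indeed, the other copies and link $i_e$ do not mention variables of $\phi^c$, and the step satisfies all other links. Restrict the derivation of $D_e$ by $\sigma_e$ and omit the satisfied clauses. This gives a compilation of $\psi_e\cap\phi^c$ that ends in the structure of $D_e$. One more join compiles $\psi:=(\psi_1\cup\psi_2)\cap\phi^c$.

Suppose that a model of $\psi$ falsifies a clause $C_i$ in the $c$-th copy of $\chi$. Extend it by models of the other two copies of $\phi$ and by the step at $i$. The result satisfies all links, and hence $\psi_1\land\psi_2$. This is a contradiction, so $\psi$ implies the $c$-th copy of $\chi$.

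For the second claim, place the structures for the three copies side by side and add the $z_j$ outside them. Compile each copy in turn, keeping the other two parts in their final structure. Two joins give $\Phi:=\phi^1\land\phi^2\land\phi^3$. Now join the link clauses one at a time, in order of their index. Since $\Phi\models C_i$ for all $i$, every resulting line is equivalent to
\[
\Phi\land z_1\land\dots\land z_{i-1}\land\bigl(z_i\lor(\neg\lambda_1\land\dots\land\neg\lambda_j)\bigr)
\]
for some $i$ and some literals $\lambda_1,\dots,\lambda_j$ of $C_i$. This function has a representation of polynomial size. The last line is $\bot$.
\end{proof}

\section{Separations}

Both upper bounds in this section join the clauses one at a time in a fixed order. For each of them it suffices to find one vtree over which every prefix of the clause list has a small SDD.

\subsection{OBDD$(\land,r)$ does not subexponentially simulate SDD$(\land)$}\label{sec:exp}

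Let $G=(V,E)$ be an $(n,d,c)$-expander. We use variables $x_v,y_v$ for $v\in V$ and one more variable $b$. Define
\begin{align*}
\chi_G&:=\bigwedge_{\{u,v\}\in E}(\neg x_u\lor\neg y_v)\land(\neg x_v\lor\neg y_u),\\
\phi_G&:=\chi_G\land\bigwedge_{u\ne v}(\neg b\lor\neg x_u\lor\neg x_v)\land\bigwedge_{u\ne v}(b\lor\neg y_u\lor\neg y_v).
\end{align*}
If $b=1$, then at most one $x_v$ is true, and it points to a few variables $y_u$ that must be false. If $b=0$, the roles are exchanged. A decision tree can read the pointer first in both cases, but a fixed order cannot. The lower bound uses induced matchings in expanders, as in \cite{BSl}.

\begin{lemma}\label{lem:explow}
If $\phi_G\models f\models\chi_G$, then every OBDD for $f$ has size $2^{\Omega(n)}$.
\end{lemma}

\begin{proof}
Cut the order after $\lfloor n/2\rfloor$ of the variables $x_v,y_v$. Let $U$ be the set of vertices $v$ for which $x_v$ or $y_v$ lies before the cut. Then $\lfloor n/2\rfloor/2\le|U|\le n/2$.

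View $\chi_G$ as a $d$-regular bipartite graph on its variables. If $v\notin U$ has a neighbour $u\in U$, then $\{x_u,y_v\}$ or $\{y_u,x_v\}$ crosses the cut. By expansion there are $\Omega(n)$ crossing edges. Since the degree is bounded, we can greedily choose an induced matching of $\Omega(n)$ of them.

Exchanging $x$ with $y$ and negating $b$ is a symmetry of both formulas. We may therefore assume that the matching contains edges $\{x^{(j)},y^{(j)}\}$ for $j\in[t]$, where $t=\Omega(n)$ and every $y^{(j)}$ lies before the cut.

For $A\subseteq[t]$ and $j\in[t]$, let $a_{A,j}$ set $b$, $x^{(j)}$, and all $y^{(i)}$ with $i\in A$ to $1$, and all other variables to $0$. Its part before the cut depends only on $A$, and its part after the cut only on $j$. If $j\notin A$, then $a_{A,j}$ satisfies $\phi_G$. If $j\in A$, it falsifies $\chi_G$. Hence the $2^t$ sets $A$ give distinct subfunctions of $f$.
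\end{proof}

\begin{lemma}\label{lem:expup}
The clauses of $\phi_G$ can be ordered so that every prefix has a decision tree with $O(n^2)$ leaves. Hence $\phi_G$ has an $\SDD(\land)$-compilation of polynomial size.
\end{lemma}

\begin{proof}
Let $V=[n]$. First list the clauses $\neg b\lor\neg x_u\lor\neg x_v$ by increasing $\max(u,v)$. Then list the corresponding clauses for $y$ in the same way, and finally $\chi_G$.

The decision tree first queries $b$. Suppose that $b=1$. A prefix that ends in the first group says that at most one of $x_1,\dots,x_{j-1}$ is true, for some $j$, and it excludes some pairs involving $x_j$. We scan $x_1,\dots,x_{j-1}$, reject on seeing a second $1$, and otherwise query $x_j$. For a longer prefix we scan all $x_v$ in the same way. If exactly one is true, we also query its $d$ neighbours in $\chi_G$. The case $b=0$ is analogous, except that the first group is already satisfied. Lemma~\ref{lem:dt} now gives the compilation.
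\end{proof}

The formula $\lift(\phi_G,\chi_G)$ is a 3-CNF. It has $\Theta(n)$ variables, because $\chi_G$ has only $dn$ clauses. Applying the two parts of Theorem~\ref{th:lift} to Lemmas~\ref{lem:explow} and~\ref{lem:expup} yields the separation.

\begin{theorem}\label{th:exp}
There is a family of unsatisfiable $n$-variable 3-CNFs of size $O(n^2)$ that have $\SDD(\land)$-refutations of size $n^{O(1)}$, while every $\OBDD(\land,r)$-refutation has size $2^{\Omega(n)}$.
\end{theorem}

This is optimal up to the constant in the exponent, since every unsatisfiable $n$-variable CNF has an $\OBDD(\land)$-refutation of size $2^{O(n)}$. We also obtain an exponential separation within the class of formulas considered in \cite{BM}.

\begin{corollary}
There are $(3,5)$-CNFs on $N$ variables that have polynomial $\SDD(\land)$-compilations and require OBDDs of size $2^{\Omega(\sqrt N)}$. There are $(3,10)$-CNFs on $N$ variables that have polynomial $\SDD(\land)$-refutations and require $\OBDD(\land,r)$-refutations of size $2^{\Omega(\sqrt N)}$.
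\end{corollary}

\begin{proof}
Replace each occurrence of a variable in $\phi_G$ by its own copy, and add clauses that make consecutive copies of a variable equivalent. The result $\phi'$ is a $(3,5)$-CNF on $\Theta(n^2)$ variables.

For the upper bound, take a vtree in which all right children are leaves and the copies of each variable are consecutive. Join the equivalences first. These lines have at most three subfunctions at every node, so Lemma~\ref{lem:sub} applies. Then follow the order of Lemma~\ref{lem:expup}. Each further line is the conjunction of all equivalences with a function that has a small decision tree, so it has a small SDD.

For the lower bound, repeat the proof of Lemma~\ref{lem:explow}, locating each variable at its first copy. Extend $a_{A,j}$ to all copies. Its part before the cut still depends only on $A$. Suppose that $j\in A'\setminus A$. Then $a_{A,j}$ is a model of $\phi'$. If we replace its part before the cut by the part for $A'$, then a copy of $x^{(j)}$ and a copy of $y^{(j)}$ are true, so $\phi'$ is false. We again obtain $2^{\Omega(n)}$ subfunctions.

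The second statement follows from Theorem~\ref{th:lift} applied to the $(3,10)$-CNF $\lift(\phi',\phi')$.
\end{proof}

\subsection{OBDD$(\land,w)$ does not p-simulate SDD$(\land)$}\label{sec:weak}

Formulas of the form $\lift(\phi,\chi)$ have short resolution refutations, so we need a different construction. Its lower bound comes from dag-like communication.

A \emph{rectangle-dag} for a search problem with inputs in $\mathcal X\times\mathcal Y$ is a rooted dag of out-degree at most two whose nodes carry rectangles $A\times B\subseteq\mathcal X\times\mathcal Y$. The root carries $\mathcal X\times\mathcal Y$. The rectangle of an inner node is covered by those of its children. At each leaf, a single answer is valid for the entire rectangle. The following connection is standard \cite{Krajicek,BIKS}, and we prove it in the appendix.

\begin{lemma}\label{lem:dag}
Suppose that $\phi$ has an $\OBDD(\land,w)$-refutation of size $s$. Split its order into a prefix $Y$ and a suffix $Z$. Then the problem of finding a falsified clause of $\phi$ has a rectangle-dag of size $O(s^3)$ over $\{0,1\}^Y\times\{0,1\}^Z$.
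\end{lemma}

Let $\theta$ be an unsatisfiable CNF on $K$ variables. In the problem $\mathrm{Search}(\theta)\circ\mathrm{Ind}_m$, the inputs are $x\in[m]^K$ and $y\in(\{0,1\}^m)^K$. The task is to find a clause of $\theta$ falsified by $(y_{1,x_1},\dots,y_{K,x_K})$.

\begin{theorem}[\cite{GGKS}]\label{th:ggks}
There is a constant $\Delta\in\mathbb N$ with the following property. Let $\theta$ be a CNF on $K$ variables, not all of which need to occur, that requires resolution width $\omega$. For $m=K^\Delta$, every rectangle-dag for $\mathrm{Search}(\theta)\circ\mathrm{Ind}_m$ has size $K^{\Omega(\omega)}$.
\end{theorem}

Fix an unsatisfiable 3-CNF $\theta$ on $h$ variables that requires resolution width $\Omega(h)$, such as a Tseitin formula on a cubic expander \cite{BW}. Put $m:=2^{\Delta h}$. Padding $\theta$ to $K=2^h$ variables shows that
\begin{equation}\label{eq:hard}
\text{every rectangle-dag for $\mathrm{Search}(\theta)\circ\mathrm{Ind}_m$ has size } 2^{\Omega(h^2)}.
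\end{equation}
The same bound holds without the padding, since a dag can ignore the additional inputs.

\paragraph{The template}
A \emph{ladder} for an ordered set $\{\sigma_1,\dots,\sigma_q\}$ consists of variables $t_1,\dots,t_{q-1}$ and the \emph{ladder clauses} $t_{j+1}\to t_j$. With constants $t_0=1$ and $t_q=0$, we write $\langle t=\sigma_j\rangle$ for the term $t_{j-1}\land\neg t_j$. If the ladder clauses hold, then exactly one of these terms is true.

For each $i\in[h]$, take a ladder $p_i$ for $[m]$, called a \emph{pointer}, and \emph{data variables} $y_{i,1},\dots,y_{i,m}$. The \emph{$i$-th list} is
\[
(p_{i,1},\dots,p_{i,m-1},\,y_{i,1},\dots,y_{i,m}).
\]
The \emph{template} $\theta^*$ contains the ladder clauses of all pointers. It also contains, for each clause of $\theta$, every clause obtained as follows. In place of each literal on a variable $i$, choose some $j\in[m]$ and write $\neg\langle p_i=j\rangle\lor y_{i,j}$ if the literal is positive, or $\neg\langle p_i=j\rangle\lor\neg y_{i,j}$ if it is negative. Thus $\theta^*$ is an unsatisfiable 9-CNF.

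A set of template variables is \emph{admissible} if it consists of some complete lists and an initial segment of at most one further list. There are $2^{O(h)}$ admissible sets.

\paragraph{Placing the template in a tree}
Take the complete ternary tree of height $2h$. Replace each vertex $u$ by a vertical path $B_u$ of $2m-1$ \emph{cells}. The top cell of $B_u$ becomes a child of the bottom cell of the path for the parent of $u$.

A \emph{tag} is a pair $(A,\alpha)$, where $A$ is admissible and $\alpha\in A\cup\{*\}$. We say that the tag \emph{holds} $\alpha$, or holds nothing if $\alpha=*$. Each cell $c$ has a \emph{value variable} $v_c$ and a ladder $t_c$ for the set of tags. The CNF $\Psi_h$ has three groups of clauses.

\begin{enumerate}
\item The ladder clauses of all $t_c$.
\item \emph{Placement clauses.} For a cell with tag $(A,\alpha)$, we require that $A$ is the disjoint union of the sets in the tags of its children and of the variable it holds, if any. At the root, we also require that $A$ contains all template variables. Every combination of tags of a cell and its children that violates these requirements is excluded by one clause.
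\item \emph{Copies of template clauses.} Let $\lambda_1\lor\dots\lor\lambda_q$ be a clause of $\theta^*$ on variables $\alpha_1,\dots,\alpha_q$. For all distinct cells $c_1,\dots,c_q$ and all tags $\sigma_1,\dots,\sigma_q$ such that $\sigma_e$ holds $\alpha_e$, we add
\[
\bigvee_{e\in[q]}\bigl(\neg\langle t_{c_e}=\sigma_e\rangle\lor\lambda_e[v_{c_e}/\alpha_e]\bigr),
\]
where $\lambda_e[v_{c_e}/\alpha_e]$ is $\lambda_e$ with $v_{c_e}$ substituted for $\alpha_e$.
\end{enumerate}

If the first two groups are satisfied, then each template variable is held by exactly one cell. Moreover, the set $A_c$ in the tag of $c$ consists of the variables held in the subtree at $c$. The value variables then \emph{induce} an assignment to the template, and the third group says that it satisfies $\theta^*$. Hence $\Psi_h$ is unsatisfiable. It is a 27-CNF, and both its size and its number of variables are $2^{\Theta(h)}$.

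\begin{lemma}\label{lem:weakup}
$\Psi_h$ has an $\SDD(\land)$-refutation of size $2^{O(h)}$.
\end{lemma}

\begin{proof}
We define a vtree for each cell $c$ recursively. First combine the vtrees of its children from left to right. Then attach $v_c,t_{c,1},t_{c,2},\dots$ one at a time as right leaves. A cell without children starts with the leaf $v_c$.

The vtree for the root cell has the shape required by Lemma~\ref{lem:sub}. The variables below an inner node are those in the subtrees of at most three sibling cells, called the \emph{top cells}, and possibly an initial part of the variables of one further cell. This \emph{partial cell} is the parent of the top cells, if there are any.

We join the three groups of clauses in order. In the third group, the copies of each template clause are consecutive. The template clauses start with the ladder clauses, sorted by pointer and then by index. The remaining ones are grouped by the clause of $\theta$ they come from. By Lemma~\ref{lem:sub}, it suffices to show that every prefix has $2^{O(h)}$ subfunctions at every inner node. Assignments that falsify an already joined clause lying entirely below the node give the subfunction $\bot$, and we disregard them.

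For a prefix that ends in the first group, the node cuts at most one ladder. The subfunction is determined by the last variable of that ladder below the node.

For a prefix that ends in the second group, the subfunction is determined by the tags of the top cells and the assignment to the partial cell. As the ladder clauses hold, there are $2^{O(h)}$ possibilities.

Now consider a prefix that ends in the third group. It contains all copies of the clauses in a prefix $\theta'$ of $\theta^*$, and some copies of the next clause $C$. We define the \emph{summary} of an assignment to an initial segment of a list. It is the first violated ladder clause, if there is one. Otherwise it is the number of true pointer variables, together with the selected data bit if the segment contains that bit. There are $O(m)$ summaries. The summary of a segment and the values of the remaining variables determine the summary of the whole list. The \emph{outcome} of a complete list is ``invalid'' if a ladder clause is violated, and the selected data bit otherwise.

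By our ordering, the value of $\theta'$ is determined by the outcomes of all lists and the summaries of at most three \emph{special} lists, which depend only on $\theta'$. These are the list whose ladder is incomplete in $\theta'$, or the lists used by the clause of $\theta$ whose group is incomplete.

Record the assignment to the partial cell and the following data for each top cell $c$:
\begin{itemize}
\item its tag, and the outcomes of all lists contained in $A_c$;
\item the summaries of the special lists contained in $A_c$, and of the incomplete segment in $A_c$;
\item for each variable of $C$ in $A_c$, the cell that holds it, together with the tag and value of that cell.
\end{itemize}
There are $2^{O(h)}$ records. Take two assignments with the same record and extend them in the same way to all variables. The first two groups of clauses hold for both or for neither. If they hold, each list meets at most one of the sets $A_c$, and it does so in an initial segment. The two induced assignments therefore have the same outcomes and the same special summaries, so they agree on $\theta'$. Finally, the variables of $C$ are held by the same cells with the same tags and values, so the two extensions agree on every copy of $C$. Thus the record determines the subfunction.
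\end{proof}

For the lower bound we need a version of the matching argument in \cite{Razgon}.

\begin{lemma}\label{lem:match}
Every linear order on the vertices of the complete ternary tree of height $g\ge1$ has a cut that is crossed by $g$ pairwise disjoint edges.
\end{lemma}

\begin{proof}
For $g=1$, cut after the first vertex. For $g>1$, each of the three subtrees below the root has a cut that is crossed by $g-1$ disjoint edges of that subtree. Choose the middle one of these cuts. One of the other two subtrees has a vertex before it, and the other has a vertex after it. The path between these vertices avoids the middle subtree and contains a further crossing edge.
\end{proof}

\begin{lemma}\label{lem:weaklow}
Every $\OBDD(\land,w)$-refutation of $\Psi_h$ has size $2^{\Omega(h^2)}$.
\end{lemma}

\begin{proof}
Consider a refutation of size $s$. Locate each vertex $u$ of the ternary tree at the median of the $2m-1$ value variables of $B_u$ in the order of the refutation. For any cut of the order, at least $m$ value variables of $B_u$ lie on the same side as $u$.

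By Lemma~\ref{lem:match}, some cut is crossed by $2h$ disjoint tree edges. Choose $h$ of them, $\{u_i,u_i'\}$ with $u_i$ a child of $u_i'$, such that all $u_i$ lie on the same side.

Place $p_{i,1},\dots,p_{i,m-1}$, from bottom to top, on cells of $B_{u_i}$ whose value variables lie on the side of $u_i$. Place $y_{i,1},\dots,y_{i,m}$ in the same way on cells of $B_{u_i'}$ whose value variables lie on the other side. The set of variables placed in the subtree at a cell of $B_u$ is admissible. Indeed, the only list that can be partly contained in it belongs to the chosen edge at $u$, and that part is an initial segment. We can therefore fix all tags so that they describe this placement and satisfy the first two groups of clauses. Set the unused value variables to $0$.

Given $(x,y)$, set the cells that hold pointer $i$ to the encoding of $x_i$, and set the cells that hold data variables according to $y$. One side of the cut now depends only on $x$, and the other only on $y$. The rectangles of the dag from Lemma~\ref{lem:dag} thus pull back to rectangles of pairs $(x,y)$.

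A clause of $\Psi_h$ that is falsified by such an assignment must be a copy of a template clause that stems from a clause of $\theta$. That clause of $\theta$ is then falsified by $(y_{1,x_1},\dots,y_{h,x_h})$. We have obtained a rectangle-dag of size $O(s^3)$ for $\mathrm{Search}(\theta)\circ\mathrm{Ind}_m$, and \eqref{eq:hard} completes the proof.
\end{proof}

Lemmas~\ref{lem:weakup} and~\ref{lem:weaklow} give the second separation.

\begin{theorem}\label{th:weak}
There is a family of unsatisfiable $n$-variable 27-CNFs that have $\SDD(\land)$-refutations of size $n^{O(1)}$, while every $\OBDD(\land,w)$-refutation has size $n^{\Omega(\log n)}$. In particular, $\SDD(\land,w)$ and $\dSDNNF(\land,w)$ are strictly stronger than $\OBDD(\land,w)$.
\end{theorem}

\section{A quasipolynomial simulation for bounded width}\label{sec:sim}

We now show that Theorem~\ref{th:weak} has no exponential version for CNFs of bounded width. This holds even if the structured proof uses d-SDNNFs and reordering.

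A \emph{$W$-strategy} is a nonempty family $\strat$ of partial assignments, each of size at most $W$, with two properties. It is closed under taking subassignments, and each member of size less than $W$ can be extended within $\strat$ to any further variable. When we write $\rho\cup\tau\in\strat$, this includes that $\rho$ and $\tau$ agree on their common variables.

\begin{theorem}[\cite{AD}]\label{th:ad}
If a $k$-CNF has no resolution refutation of width $W\ge k$, then there is a $W$-strategy in which no member falsifies a clause.
\end{theorem}

The key lemma turns local consistency with several formulas into a common model.

\begin{lemma}\label{lem:glue}
For every $k$ there is a constant $\gamma$ such that the following holds for all $S\ge2$ and $W\ge\gamma(\log S)^{2k-2}$. Let $\psi_1,\psi_2,\psi_3$ be $k$-CNFs that have d-SDNNFs of size at most $S$ over a common vtree with at most $S$ variables. Suppose that every member of some $W$-strategy $\strat$ is consistent with each $\psi_j$. Then $\psi_1\land\psi_2\land\psi_3$ is satisfiable.
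\end{lemma}

The idea is to cut the vtree recursively and to send each clause to one side of each cut, until a single literal remains. We choose the side by a weighted vote among the states of the circuit. Before the vote, we extend the current member of $\strat$ until no short extension can eliminate much weight. A clause is divided at most $k-1$ times, so its vote never involves more than $k-1$ nodes.

\begin{proof}
Fix runs for the three circuits by Lemma~\ref{lem:run}, with at most $Q=O(S)$ states each. Put
\[
\delta:=2^{-k-1},\qquad J:=\lceil 2\ln(1+Q)/\delta\rceil .
\]
The following notions refer to one of the three circuits. For a set $E$ of vtree nodes, an \emph{$E$-type} $q$ maps $E$ to states. A model \emph{has type $q$} if one of its runs extends $q$. A partial assignment \emph{keeps} $q$ if it extends to a model of type $q$. The type $q$ \emph{guarantees} a clause if all models of type $q$ satisfy that clause.

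Let $\rho\in\strat$ and $|E|=i\le k-1$. A \emph{guide for $E$ at $\rho$} is a pair $(\sigma,\mu)$, where $\sigma\subseteq\rho$ and $\mu$ gives the $E$-types nonnegative weights of total at most $1$, such that:
\begin{quote}
for every $\tau$ with $|\tau|\le J^{k-1-i}$ and $\rho\cup\tau\in\strat$, the types not kept by $\sigma\cup\tau$ have total weight at most $\delta$.
\end{quote}
The guide \emph{supports} a clause if the types that guarantee it have total weight at least $2^{-i}-\delta$.

A guide at $\rho$ is also a guide at every extension of $\rho$ in $\strat$, because $\strat$ is closed under subassignments. For $E=\emptyset$, take $\sigma=\emptyset$ and weight $1$ on the only type. This is a guide by the hypothesis on $\strat$, and it supports every clause of the formula.

\begin{claim}\label{cl:refine}
Let $(\sigma,\mu)$ be a guide for $E$ at $\rho$, where $|E|=i\le k-2$, and let $t\notin E$. There are an extension $\rho'\in\strat$ of $\rho$ by at most $J^{k-1-i}$ variables and a guide for $E\cup\{t\}$ at $\rho'$ with the following property. Suppose that $(\sigma,\mu)$ supports $C_0\lor C_1$, where $C_0$ has all its variables in $\var(t)$ and $C_1$ has none. Then the new guide supports $C_0$ or $C_1$.
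\end{claim}

To prove the claim, consider any $\tau$ with $\rho\cup\tau\in\strat$. For an $E$-type $q$, let $N_q(\tau)\le Q$ be the number of its extensions to $E\cup\{t\}$ that are kept by $\sigma\cup\tau$. Let $\mu_\tau$ give each of these extensions weight $\mu(q)/N_q(\tau)$, and all other types weight $0$. Define the potential
\[
\Pi(\tau):=\sum_q\mu(q)\ln(1+N_q(\tau)),\qquad 0\le\Pi(\tau)\le\ln(1+Q).
\]
Start with $\tau=\emptyset$. Suppose that $(\sigma\cup\tau,\mu_\tau)$ is not a guide at $\rho\cup\tau$. Then there is an extension $\tau'$ of $\tau$ by at most $J^{k-2-i}$ variables such that $\rho\cup\tau'\in\strat$ and
\[
\sum_{q:\,N_q(\tau)\ge1}\mu(q)\,\frac{N_q(\tau)-N_q(\tau')}{N_q(\tau)}>\delta .
\]
For $N\ge1$ and $0\le N'\le N$ we have
\[
\ln(1+N)-\ln(1+N')\ge\frac{N-N'}{1+N}\ge\frac{N-N'}{2N}.
\]
Replacing $\tau$ by $\tau'$ therefore lowers $\Pi$ by more than $\delta/2$. After fewer than $J$ replacements we reach a guide $(\sigma\cup\tau,\mu_\tau)$ at $\rho':=\rho\cup\tau$, with $|\tau|\le J^{k-1-i}$.

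Let $q$ guarantee $C_0\lor C_1$, and let $q'$ extend $q$ to $E\cup\{t\}$. Then $q'$ guarantees $C_0$ or $C_1$. Otherwise one model of type $q'$ falsifies $C_0$ and another falsifies $C_1$. Exchanging them at $t$ by Lemma~\ref{lem:run} would give a model of type $q$ that falsifies both.

Since $(\sigma,\mu)$ is a guide and $|\tau|\le J^{k-1-i}$, the types that guarantee $C_0\lor C_1$ and are kept by $\sigma\cup\tau$ have $\mu$-weight at least $2^{-i}-2\delta$. All of this weight passes to their extensions under $\mu_\tau$. Hence $C_0$ or $C_1$ is guaranteed with weight at least $2^{-i-1}-\delta$. This proves the claim.

\medskip
We now divide the vtree into \emph{regions}, which are connected sets of nodes. The first region is the whole tree. As the degree is at most three, a region with $N\ge2$ nodes has an edge whose removal leaves two regions with at most $5N/6$ nodes each. We call the lower end of this edge the \emph{splitting node} and recurse on both regions. The recursion has depth $\ell=O(\log S)$. With each region $U$ we associate:
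\begin{itemize}
\item a member $\rho_U\in\strat$;
\item for each $\psi_j$ and each set $E$ of at most $k-1$ splitting nodes of regions properly containing $U$, a guide for $E$ at $\rho_U$;
\item a set of \emph{tasks}. A task is a nonempty subclause $C'$ of a clause of some $\psi_j$, together with one of these sets $E$. The variables of $C'$ lie in $U$, we have $|C'|\le k-|E|$, and the guide for $\psi_j$ and $E$ supports $C'$.
\end{itemize}
For the first region, $\rho_U=\emptyset$ and the tasks are the clauses themselves, with $E=\emptyset$.

When $U$ is divided at $t$, apply Claim~\ref{cl:refine} successively to all its guides with $|E|\le k-2$. Pass the resulting member of $\strat$ and all old and new guides to both subregions. A task whose variables lie in one subregion moves there unchanged. Any other task has at least two literals, so $|E|\le k-2$. We replace it by the part $C_0$ or $C_1$ provided by the claim, together with the set $E\cup\{t\}$, and move it to the corresponding subregion.

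Along each branch of the recursion we create at most $3(\ell+1)^{k-1}$ guides. For a suitable $\gamma$ we therefore always have
\[
|\rho_U|\le3(\ell+1)^{k-1}J^{k-1}<W .
\]
For each variable $x$, let $U$ be the region that consists of its leaf. Choose a value $a(x)$ such that $\rho_U\cup\{x\mapsto a(x)\}\in\strat$.

Every clause of every $\psi_j$ ends as a task in such a region, and this task is a single literal on $x$. The types that guarantee the literal have weight at least $2^{-(k-1)}-\delta>\delta$. If $a(x)$ falsified the literal, then the choice $\tau=\{x\mapsto a(x)\}$ would keep none of these types, contradicting the definition of a guide. Hence $a$ satisfies every clause.
\end{proof}

\begin{theorem}\label{th:sim}
Fix $k\ge2$. Suppose that a $k$-CNF $\phi$ has a $\dSDNNF(\land,r)$-refutation of size at most $S$ over at most $S$ variables. Then $\phi$ has a resolution refutation of width $O((\log S)^{2k-2})$. Consequently it has resolution and $\OBDD(\land,w)$-refutations of size $2^{O((\log S)^{2k-1})}$.
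\end{theorem}

\begin{proof}
Choose $W=O((\log S)^{2k-2})$ with $W\ge k$ so that Lemma~\ref{lem:glue} applies to the lines of the refutation and to terms over its variables. Suppose that $\phi$ has no resolution refutation of width $2W$. Let $\strat$ be the $2W$-strategy given by Theorem~\ref{th:ad}. We show by induction that every $\rho\in\strat$ with $|\rho|\le W$ is consistent with every line.

This holds for initial clauses, and reordering preserves it. Consider a join. Its premises have a common vtree and are equivalent to $k$-CNFs $\psi_1,\psi_2\subseteq\phi$. Given $\rho$, let $\psi_3$ be the conjunction of the literals that $\rho$ makes true. The family
\[
\{\sigma: |\sigma|\le W,\ \sigma\cup\rho\in\strat\}
\]
is a $W$-strategy. Its members are consistent with $\psi_3$ by definition, and with $\psi_1$ and $\psi_2$ by induction. By Lemma~\ref{lem:glue}, $\psi_1\land\psi_2\land\psi_3$ is satisfiable. So $\rho$ is consistent with the join.

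It follows that the empty assignment is consistent with $\bot$, a contradiction. The size bounds hold because there are at most $(2S+1)^{2W}$ clauses of width at most $2W$, and because $\OBDD(\land,w)$ p-simulates resolution.
\end{proof}

\section{Conclusion}

The advantage of $\SDD(\land)$ over $\OBDD(\land,r)$ is as large as the number of variables permits. Weakening does not remove this advantage, but on CNFs of bounded width it reduces the gap to a quasipolynomial one. In particular, the strongest conceivable separation, an exponential gap between $\SDD(\land)$ and $\OBDD(\land,w,r)$, is false for such CNFs.

Several questions remain. We do not separate any structured system from $\OBDD(\land,w,r)$, since Lemma~\ref{lem:weaklow} needs a single order. The exponent in Theorem~\ref{th:sim} grows with the clause width, so we cannot exclude an exponential gap between $\SDD(\land)$ and $\OBDD(\land,w)$ on wide CNFs. That theorem also does not cover structured proofs with weakening, and Theorem~\ref{th:weak} may not be optimal for $\SDD(\land,w)$. Finally, we leave open whether d-SDNNF proofs are stronger than SDD proofs. Without weakening, Theorem~\ref{th:lift} shows that any superpolynomial separation of the corresponding compilers on satisfiable CNFs would suffice.

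\begin{thebibliography}{99}\small
\bibitem{AD} A.~Atserias and V.~Dalmau. A combinatorial characterization of resolution width. \emph{J. Comput. Syst. Sci.} 74(3), 2008.
\bibitem{AKV} A.~Atserias, P.~G. Kolaitis, and M.~Y. Vardi. Constraint propagation as a proof system. \emph{CP}, 2004.
\bibitem{BW} E.~Ben-Sasson and A.~Wigderson. Short proofs are narrow---resolution made simple. \emph{J. ACM} 48(2), 2001.
\bibitem{BM} C.~Berkholz and M.~Micun. Proof systems based on structured circuits. arXiv:2605.12378, 2026.
\bibitem{BMR} C.~Berkholz, M.~Micun, and I.~Razgon. Restructuring tree decision diagrams. arXiv:2609.21842, 2026.
\bibitem{BB} B.~Bollig and M.~Buttkus. On the relative succinctness of sentential decision diagrams. arXiv:1802.04544, 2018.
\bibitem{Bova} S.~Bova. SDDs are exponentially more succinct than OBDDs. \emph{AAAI}, 2016.
\bibitem{BCMS} S.~Bova, F.~Capelli, S.~Mengel, and F.~Slivovsky. Knowledge compilation meets communication complexity. \emph{IJCAI}, 2016.
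\bibitem{BSl} S.~Bova and F.~Slivovsky. On compiling structured CNFs to OBDDs. arXiv:1411.5494, 2014.
\bibitem{BSz} S.~Bova and S.~Szeider. Circuit treewidth, sentential decision, and query compilation. \emph{PODS}, 2017.
\bibitem{BIKS} S.~Buss, D.~Itsykson, A.~Knop, and D.~Sokolov. Reordering rule makes OBDD proof systems stronger. \emph{CCC}, 2018.
\bibitem{TDD} F.~Capelli, Y.~Choi, S.~Mengel, M.~Mu\~noz, and G.~Van den Broeck. A canonical generalization of OBDD. arXiv:2604.05537, 2026.
\bibitem{dCM} A.~de Colnet and S.~Mengel. Lower bounds on intermediate results in bottom-up knowledge compilation. \emph{AAAI}, 2022.
\bibitem{Darwiche} A.~Darwiche. SDD: A new canonical representation of propositional knowledge bases. \emph{IJCAI}, 2011.
\bibitem{GGKS} A.~Garg, M.~G\"o\"os, P.~Kamath, and D.~Sokolov. Monotone circuit lower bounds from resolution. \emph{Theory of Computing} 16, 2020.
\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. AMS} 43(4), 2006.
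\bibitem{IKRS} D.~Itsykson, A.~Knop, A.~Romashchenko, and D.~Sokolov. On OBDD-based algorithms and proof systems that dynamically change the order of variables. \emph{J. Symb. Log.} 85(2), 2020.
\bibitem{Krajicek} J.~Kraj\'i\v{c}ek. An exponential lower bound for a constraint propagation proof system based on ordered binary decision diagrams. \emph{J. Symb. Log.} 73(1), 2008.
\bibitem{PD} K.~Pipatsrisawat and A.~Darwiche. New compilation languages based on structured decomposability. \emph{AAAI}, 2008.
\bibitem{Razgon} I.~Razgon. On OBDDs for CNFs of bounded treewidth. \emph{KR}, 2014.
\bibitem{Segerlind} N.~Segerlind. On the relative efficiency of resolution-like proofs and ordered binary decision diagram proofs. \emph{CCC}, 2008.
\bibitem{Wegener} I.~Wegener. \emph{Branching Programs and Binary Decision Diagrams}. SIAM, 2000.
\bibitem{Yannakakis} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. Syst. Sci.} 43(3), 1991.
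\end{thebibliography}

\appendix
\section{Missing proofs}

\subsubsection*{Proof of Lemma~\ref{lem:dt}}
Let $f$ be the function, and let $x$ be the variable at the right child of the root. Attach a decision tree for $f|_{x=1}$ to every leaf of a decision tree for $f|_{x=0}$, and discard contradictory paths. The remaining paths give at most $\ell^2$ satisfiable terms $F_i$, which partition the assignments to the variables other than $x$. On each $F_i$, the function $f$ equals some $G_i\in\{\bot,\top,x,\neg x\}$. Each term has an SDD of size $O(n)$ over the left subtree, and the pairs $(F_i,G_i)$ form the required SDD.

\subsubsection*{Proof of Lemma~\ref{lem:sub}}
Call two assignments to $\var(t)$ equivalent if they give the same subfunction of $f$. There are at most $K$ classes at each node. The class of an assignment at an inner node is determined by its classes at the two children, since we can exchange the two parts one after the other.

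We define a family $\mathcal F_t$ of functions on $\var(t)$ from the top down. At the root it is $\{f\}$. At a left child it consists of the indicator functions of the classes. At a right child $t_r$ it consists of all $g|_a$, where $g\in\mathcal F_t$ and $a$ assigns $\var(t_l)$. By induction, every member of $\mathcal F_t$ is constant on the classes at $t$. So $g|_a$ depends only on the class of $a$.

We represent $g\in\mathcal F_t$ by one pair for each class at $t_l$. The pair consists of the indicator of the class and the corresponding function $g|_a$. At leaves, all functions are constants or literals.

The families at the root and at left children have at most $K$ members. The parent of an inner right child is not itself a right child, so the family at such a child has at most $K^2$ members. Each member needs at most $K$ pairs, which gives size $O(K^3n)$.

\subsubsection*{Proof of Lemma~\ref{lem:run}}
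Identify inputs that carry the same literal. A \emph{certificate} for a model is a subtree of the unfolded circuit. It contains the output, both inputs of each of its $\land$-gates, and one input of each of its $\lor$-gates, and all its leaves are true. Every model has a certificate.

Fix a certificate and a vtree node $t$. Call a gate or literal \emph{local} if the set of variables it mentions in the circuit is a nonempty subset of $\var(t)$. The certificate has at most one topmost local gate. Otherwise the lowest common ancestor of two of them would be an $\land$-gate, with associated vtree node $s$, such that $\var(t)$ meets both $\var(s_l)$ and $\var(s_r)$. Then $s$ lies in the subtree at $t$, so this $\land$-gate is itself local, a contradiction.

The run of the certificate maps $t$ to this topmost local gate, or to a special state if there is none. Suppose that certificates for $a$ and $a'$ have the same gate $g$ as their state at $t$. All their literals on $\var(t)$ lie below $g$. Replace the part below $g$ in the certificate for $a'$ by the corresponding part for $a$. This gives a certificate for the combined assignment. The states in the subtree at $t$ come from the inserted part, and all other states are unchanged.

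If the common state is the special one, neither certificate has a local gate, so both have the special state throughout the subtree at $t$. In this case the certificate for $a'$ already has the required properties.

\subsubsection*{Proof of Lemma~\ref{lem:dag}}
For a line $D$ and a node $v$ of $D$, let $A_v$ be the set of assignments to $Y$ for which $v$ is the first node on the computation path that does not query a variable of $Y$. We consider only nodes with $A_v\ne\emptyset$. Let $B_v$ be the set of assignments to $Z$ that lead from $v$ to the $0$-sink. The rectangles $R_v:=A_v\times B_v$ partition the assignments that falsify $D$. If $D$ represents an initial clause, they are leaves of the dag, with that clause as the answer.

Otherwise $D$ is implied by $D'\land D''$ for earlier lines $D',D''$, which coincide in the case of weakening. For nodes $v'$ of $D'$ and $v''$ of $D''$, the rectangle
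\[
(A_v\cap A_{v'}\cap A_{v''})\times B_v
\]
is contained in $R_{v'}\cup R_{v''}$. We give it these two children. For fixed $v$, these rectangles have a common second factor and their union is $R_v$. We can therefore connect $R_v$ to them by a binary tree of unions, each of which is a rectangle.

For the last line, every $B_v$ equals $\{0,1\}^Z$. One more tree of unions therefore provides the root. The dag has $O(s^3)$ nodes.

\end{document}
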